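\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\title{Ghost-free de Sitter expansion in a single field\\ mass varying neutrino model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A dark energy model with one scalar field is constructed, in which mass varying neutrinos carry the field from a vacuum of zero energy to a stable de Sitter vacuum through a $Z_2$ symmetry breaking. In the hybrid model proposed earlier for this purpose, we show that every de Sitter point with a positive effective gravitational constant is unstable, for all parameters and any number of fields. In the new model this constant is always positive. Convergence to the attractor is proved analytically, with the full Fermi--Dirac pressure and backreaction. For any neutrino masses and final vacuum energy, and a sufficiently small field range $f$, it holds for all initial displacements except those exponentially small in $1/f$. Such an exception is shown to be unavoidable.
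\end{abstract}

\section{Introduction}

Dark energy dominates the Universe today but was negligible during most of its history. One may therefore ask whether it could have started from zero and been generated by another component. Relic neutrinos whose mass depends on a scalar field are a candidate \cite{fardon}. In \cite{anari,sami} they break a $Z_2$ symmetry and push the field up its potential. The displaced minimum is supported by the neutrinos, and it disappears as they dilute.

To make the acceleration permanent, Sadjadi and Anari \cite{SA} added a coupling $\epsilon R\phi^2$ and a second scalar field, following \cite{sad}. They found a linearly stable de Sitter point, and a numerical solution with pressureless neutrinos that reaches it. They later obtained persistent acceleration with one field and a runaway potential \cite{roll}. That study is also numerical, and its final state is a power law with $H\to0$. In the recent inverse symmetron model \cite{baidya} the field returns to its original vacuum and decouples from the neutrinos, so the acceleration has to be supplied by a separate cosmological constant. To our knowledge, \cite{SA} remains the only model of this kind that leads from zero dark energy to a de Sitter attractor. However, the coefficient of $R/2$ in its action is $1-\epsilon\phi^2\simeq-131$ at that attractor, so the graviton is a ghost there.

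In this paper we show that no choice of parameters removes this defect. We then obtain the desired history with a single field and no ghost, and prove that the attractor is reached from an explicit range of initial data.

The ingredients of our model are known separately. Neutrino masses depending on an angular field were studied in \cite{FHW}, and axionic false vacua were proposed as dark energy in \cite{barr}. A medium can displace a scalar from its vacuum \cite{batell}, move an axion to the opposite point of its circle \cite{hook,burgess}, or place a field on a hilltop where it drives a temporary acceleration \cite{hardy,CW}. Attraction to a point where the matter couplings vanish is the mechanism of \cite{damour}. What we add is a proof that the neutrinos take the field over a barrier and that it stays there after they have diluted.

The second section treats the de Sitter points of the hybrid model and of its extensions to more fields. The third section introduces the single field model, proves its convergence and gives an example with a standard relic neutrino species. The fourth section summarizes the results.

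Our units are $\hbar=c=k_B=8\pi G=1$, which leaves the letter $c$ free for a parameter. The signature is $(-,+,+,+)$, and the background is a spatially flat, expanding FLRW space-time.

\section{De Sitter points of the non-minimally coupled hybrid model, and antigravity}

Consider any number of fields $\Phi=(\Phi_1,\Phi_2,\dots)$ with
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac12F(\Phi)R-\frac12\partial_\mu\Phi\cdot\partial^\mu\Phi-V(\Phi)\right]+S_\nu[A^2g_{\mu\nu}]+S_m+S_r ,
\end{equation}
where $\nu$, $m$ and $r$ label neutrinos, dust and radiation, and $A(\Phi)>0$. In this section
\begin{equation}\label{class}
F=1-Q(\Phi),\qquad V=V_2(\Phi)+V_4(\Phi),
\end{equation}
where $Q$ and $V_2$ are arbitrary quadratic forms and $V_4$ is an arbitrary quartic form. The model of \cite{SA} has $\Phi=(\phi,\psi)$, $Q=\epsilon\phi^2$ and
\begin{equation}\label{hybrid}
V=-\frac12\mu^2\phi^2+\frac14\lambda\phi^4-\frac12g\phi^2\psi^2+\frac12m^2\psi^2+\frac14\Lambda\psi^4 .
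\end{equation}

Near a de Sitter point the matter densities decay, at linear order, independently of the fields, so they do not affect stability. Without them, the scalar equations and the trace of the metric equation are
\begin{equation}\label{vac}
\Box\Phi_a+\frac12RF_{,a}-V_{,a}=0,\qquad FR=(\partial\Phi)^2+4V+3\Box F .
\end{equation}
A de Sitter point has constant $\Phi$, $R=12H^2>0$ and
\begin{equation}\label{dS}
V_{,a}=\frac12RF_{,a},\qquad 4V=FR .
\end{equation}
In particular $\Phi\neq0$. Let $F\ne0$ and $L=\partial_t^2+3H\partial_t$. For homogeneous perturbations the second equation of (\ref{vac}) gives $F\delta R=F_{,a}(R-3L)\delta\Phi_a$. The first then becomes $\mathcal K L\,\delta\Phi+\mathcal M\,\delta\Phi=0$, where
\begin{equation}\label{KM}
\mathcal K_{ab}=\delta_{ab}+\frac{3F_{,a}F_{,b}}{2F},\qquad
\mathcal M_{ab}=V_{,ab}-\frac R2F_{,ab}-\frac{R}{2F}F_{,a}F_{,b}.
\end{equation}
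For one field this reproduces the known stability criterion \cite{faraoni,STV}.

By Euler's identity, (\ref{dS}) implies $2V_2+4V_4=-RQ$ and $V_2+V_4=R(1-Q)/4$. Hence $V_2=R/2$ and $V_4=-R(1+Q)/4$, and
\begin{align}
\Phi^T\mathcal M\Phi&=2V_2+12V_4+RQ-\frac{2RQ^2}{F}=-\frac{2R}{F},\nonumber\\
\Phi^T\mathcal K\Phi&=|\Phi|^2+\frac{6Q^2}{F}.
\end{align}
If $F>0$, then $\mathcal K$ is positive definite, and the lowest eigenvalue of $\mathcal K^{-1}\mathcal M$ is at most the ratio of these two numbers. There is therefore a mode $\delta\Phi\propto a^\xi$ with
\begin{equation}\label{nogo}
\xi\geq-\frac32+\sqrt{\frac94+\frac{24}{F|\Phi|^2+6Q^2}}>0 .
\end{equation}
\emph{In the class (\ref{class}), every de Sitter point with $F>0$ is unstable, whatever the number of fields, the parameters and the neutrino coupling.}

Equation (\ref{KM}) also gives the stability conditions of the hybrid model in compact form, which was left open in \cite{SA}. Put $\kappa=1+6\epsilon^2\phi^2/F$ and $\tilde\lambda=\lambda-12\epsilon^2H^2/F$. At a de Sitter point with $\kappa\phi\psi\ne0$,
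\begin{equation}
\mathcal K=\begin{pmatrix}\kappa&0\\0&1\end{pmatrix},\qquad
\mathcal M=2\begin{pmatrix}\tilde\lambda\phi^2&-g\phi\psi\\-g\phi\psi&\Lambda\psi^2\end{pmatrix}.
\end{equation}
The exponents solve $(\xi^2+3\xi)^2+\mathcal T(\xi^2+3\xi)+\mathcal D=0$, with
\begin{equation}
\mathcal T=\frac{2}{H^2}\left(\frac{\tilde\lambda\phi^2}{\kappa}+\Lambda\psi^2\right),\qquad
\mathcal D=\frac{4\phi^2\psi^2(\tilde\lambda\Lambda-g^2)}{\kappa H^4}.
\end{equation}
By the Routh--Hurwitz criterion, they all have negative real part if and only if
\begin{equation}\label{RH}
\mathcal T>0,\qquad 0<4\mathcal D<\mathcal T(\mathcal T+18).
\end{equation}
The example of \cite{SA} has $\epsilon=1$, $\lambda=10^{-4}H_0^2$ and $g=\Lambda=H_0^2/2$, with $\phi^2=131.9$, $\psi^2=59.90$ and $H^2=3.828H_0^2$. This gives $\mathcal T=10.85$ and $\mathcal D=31.8$, and so $\xi=-1.92\pm1.83i$ and $-1.08\pm1.83i$, as reported there. In agreement with (\ref{nogo}), $F=-130.9$.

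A solution that starts near $\Phi=0$ must cross $F=0$ to reach such a point. With perfect fluids, tensor modes obey $\partial_t(a^3F\dot h)+aFk^2h=0$. Their Wronskian is proportional to $1/(a^3F)$, so for every $k$ there is a solution for which $(h,\dot h)$ is unbounded at the crossing. This is the known singularity at the boundary of the antigravity region \cite{star}. We must therefore leave the class (\ref{class}).

\section{A single periodic field, and capture by the de Sitter vacuum}

We work in the Einstein frame, with
\begin{equation}\label{action2}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-U\right]
+S_\nu\!\left[\frac{m_\nu^2}{m_0^2}g_{\mu\nu}\right]+S_m[B^2g_{\mu\nu}]+S_r .
\end{equation}
In terms of $\theta=\phi/f$ and $u=\cos^2(\theta/2)$, we choose
\begin{equation}\label{model}
U=\rho_*(1-u)(1+cu),\qquad m_\nu^2=m_1^2+\Delta\, u,\qquad B=1+b(1-u).
\end{equation}
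Here $\rho_*>0$, $c>1$, $0<f\le1$, $\Delta=m_0^2-m_1^2$ with $m_0>m_1>0$, and $b=2\epsilon f^2$ with $\epsilon\geq0$. The potential has a minimum $U=0$ at $\theta=0$ ($u=1$), and a minimum $U=\rho_*$ at $\theta=\pm\pi$ ($u=0$). They are separated by a barrier at $u_b=(c-1)/2c$.

The action (\ref{action2}) describes Einstein gravity and a canonical scalar, so neither is a ghost on any background. In the Jordan metric $B^2g_{\mu\nu}$, the coefficient of $R/2$ is $F=B^{-2}=1-\epsilon\phi^2+O(\phi^4)$. This agrees with \cite{SA} near the origin, but now $F\ge(1+b)^{-2}>0$ everywhere. The Jordan frame Hubble parameter is $(H+\dot B/B)/B$, so a de Sitter fixed point in one frame is one in the other.

The neutrinos are collisionless. Their number density is $n_0a^{-3}$ and their occupation number is $(e^{p/T}+1)^{-1}$, with $T=T_0/a$. Brackets denote the average per particle, and $E=\sqrt{p^2+m_\nu^2}$. With $K=\dot\phi^2/2$ and $\rho_{m0},\rho_{r0}>0$, the Friedmann equation is
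\begin{equation}\label{fried}
3H^2=K+W(u,a),\qquad W=U+\frac{B\rho_{m0}+n_0\langle E\rangle}{a^3}+\frac{\rho_{r0}}{a^4}.
\end{equation}
The force on the field is determined by
\begin{equation}\label{D}
D(u,a)=W_{,u}=\frac{\sigma}{a^3}+2c\rho_*(u_b-u),\qquad
\sigma=\frac{n_0\Delta}{2}\left\langle\frac1E\right\rangle-b\rho_{m0}.
\end{equation}
Both $\sigma$ and $D$ decrease with $u$, and $\sigma$ increases with $a$.

Let $N=\ln a$. A prime denotes $d/dN$ along a solution, while $\partial_N$ is taken at fixed $u$. The scalar equation has the two equivalent forms
\begin{equation}\label{eom}
\frac{d}{dt}(a^3\dot\theta)=\frac{a^3D}{2f^2}\sin\theta,\qquad
\theta''+\gamma\theta'=\frac{D}{2f^2H^2}\sin\theta ,
\end{equation}
where $\gamma=3+H'/H$. From (\ref{fried}) and (\ref{eom}),
\begin{equation}\label{Hdot}
(3H^2)'=-6K+\partial_NW,\qquad \gamma=\frac{6W+\partial_NW}{6H^2}.
\end{equation}
Since $-4(W-U)\le\partial_NW\le-3(W-U)$, the Hubble parameter decreases and
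\begin{equation}\label{gamma}
0<\gamma\le\frac32\left(1+\frac UW\right).
\end{equation}
Thus $\dot\phi$ is bounded and solutions exist for all future times. Also $H\geq a^{-2}\sqrt{\rho_{r0}/3}$, so $a\to\infty$.

The squared effective mass at the origin is
\begin{equation}
\mu_{eff.}^2=-\frac{D(1,a)}{2f^2}=\frac{(1+c)\rho_*}{2f^2}+\epsilon\rho_m-\frac{\Delta}{4f^2m_0^2}(\rho_\nu-3P_\nu).
\end{equation}
The ratio $(\rho_\nu-3P_\nu)/\rho_m$ grows from zero as the neutrinos cool. The intended history therefore has three stages. At first, for $\epsilon>0$, the origin is stable and dark energy is negligible. Next, the neutrino term makes the origin unstable, and the field rolls to $\theta=\pm\pi$ and oscillates about it. Finally the neutrinos dilute and the barrier reappears. The difficulty is to show that the oscillations have by then become too small to cross it.

\paragraph{Conditions for capture.}
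Define $\mathcal G(u,a)=3D/(2f^2W)$. Choose an interval $[a_1,a_2]$, which we call the window, and numbers $0<\eta<1$, $0<v\le u_b$, $\omega_->\pi$ and $\omega_+>0$ such that
\begin{align}
&n_0\Delta\,a^{-3}\langle p^2/E^3\rangle>6(1+c)\rho_* &&\text{at }u=1,\ a=a_1,\tag{C1}\\
&(1+c)\rho_*\le\min\{(1-\eta)D(1,a),\,\rho_{m0}a^{-3}\} &&\text{for }a_1\le a\le a_2,\tag{C2}\\
&\mathcal G(1,a)\ge\omega_-^2 &&\text{for }a_1\le a\le a_2,\tag{C3}\\
&\mathcal G(v,a)\le\omega_+^2 &&\text{for }a\le a_2,\tag{C4}\\
&6\epsilon\rho_{m0}a_c\le\rho_{r0}. &&\tag{C5}
\end{align}
Here $a_c$ is the scale factor of symmetry breaking, that is, the zero of $D(1,a)$ in $(0,a_1)$. It exists and is unique for $\epsilon>0$, as shown below, and we put $a_c=0$ for $\epsilon=0$. These conditions involve only known functions, and can be checked without solving (\ref{eom}). Put
\begin{equation}
r=1+\frac{3\pi\eta}{2\omega_+},\qquad n=\left\lceil\frac{\ln(1/v)}{\ln r}\right\rceil,\qquad
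\Sigma_k=k\pi-\sum_{j=1}^k\ln(1-r^{-j}).
\end{equation}
We consider solutions that start at rest, with $\theta=\theta_i$ and $0<|\theta_i|\le\pi$, at any $a_i\le a_1$, however early. Our main results are the following.

\medskip\noindent
\textbf{(A)} \emph{Suppose that (C1)--(C5) hold and that}
\begin{equation}\label{criterion}
\ln\frac5{|\theta_i|}+\Sigma_n<(\omega_--\pi)\ln\frac{a_2}{a_1}.
\end{equation}
\emph{Then, for all $a\geq a_2$,}
\begin{equation}\label{close}
u<v,\qquad 0\le3H^2-W(0,a)\le vD(0,a),
\end{equation}
\emph{and the solution converges to the asymptotically stable de Sitter point $\theta=\pm\pi$, $H^2=\rho_*/3$.}

\medskip\noindent
\textbf{(B)} \emph{Fix $v\in(0,u_b]$ and arbitrary values of all the parameters other than $f$. For every sufficiently small $a_2$ there are positive constants $a_1<a_2$, $f_0$, $C_1$ and $C_2$ with the following property. For $f<f_0$ and $a_i\le a_1$, the conclusions of (A) hold if $|\theta_i|\ge e^{-C_1/f}$, while the de Sitter point is not reached if $|\theta_i|\le e^{-C_2/f}$.}

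\medskip
By symmetry we take $0<\theta_i<\pi$, since $\theta_i=\pi$ gives a constant field. We first record three consequences of the conditions.

From (\ref{D}),
\begin{equation}\label{mono}
a^{-3}\partial_N(a^3D)=\frac{n_0\Delta}{2a^3}\left\langle\frac{p^2}{E^3}\right\rangle+3U_{,u},\qquad U_{,u}\ge-(1+c)\rho_* .
\end{equation}
The distribution of $ap$ is fixed, and $a^{-3}p^2/E^3=a^{-2}(ap)^2[(ap)^2+a^2m_\nu^2]^{-3/2}$ decreases with both $a$ and $u$. By (C1), $a^3D$ therefore has a positive $a$ derivative for $a\le a_1$. Its limit at $a=0$ is $-b\rho_{m0}$. By (C2), $D>0$ for all $u$ in the window. This shows that $a_c$ is well defined, and that
\begin{equation}\label{positive}
D(u_0,a_0)\ge0\quad\Longrightarrow\quad D(u,a)>0\ \text{ for }u\le u_0,\ a_0<a\le a_2 .
\end{equation}

Next, let $\Gamma=6D+\partial_ND=3D+a^{-3}\partial_N(a^3D)$. Using (\ref{mono}), with (C1) before the window and (C2) inside it, we obtain
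\begin{equation}\label{Gamma}
\Gamma\ge3\eta D\qquad\text{wherever }D>0\text{ and }a\le a_2 .
\end{equation}

Finally, $U\le(1+c)^2\rho_*/4c\le(1+c)\rho_*/2$. In the window (C2) gives $U\le W/3$, so $\gamma\le2$ there by (\ref{gamma}).

\paragraph{The initial drift.}
If $D(u_i,a_i)\geq0$, let $t_0$ be the initial time. Otherwise the field first drifts towards the origin, and $t_0$ is the time at which it stops. We follow this drift while $a\le a_2$ and $\theta>0$. Let $S\le\theta_i$ be the supremum of $\sin\theta$ along it.

We have $a^3D\ge-b\rho_{m0}$ before $a_c$, and $D\geq0$ afterwards. With $h_r=\sqrt{\rho_{r0}/3}$ we also have $dt\le a\,da/h_r$. The first form of (\ref{eom}) gives
\[
-a^3\dot\theta\le\frac{\epsilon\rho_{m0}S}{2h_r}\min(a,a_c)^2 .
\]
Dividing by $a^3H\ge ah_r$ and using (C5), we find
\begin{equation}
0\le-\theta'\le\frac S4\min\left(\frac a{a_c},\frac{a_c}a\right).
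\end{equation}
Integration over $N$ shows that the total displacement is at most $S/2$. Hence $\theta\ge\theta_i/2$ and $\sin\theta\ge S/2$ throughout the drift, and the origin is never reached.

If the drift extends into the window, then $H^2=W/(3-f^2\theta'^2/2)\le W(1,a)/2$ there. By (C3), $\theta''\ge\omega_-^2S/3$. As $|\theta'|\le S/4$, the drift occupies at most
\begin{equation}\label{drift}
\frac{3}{4\omega_-^2}\le\frac{3}{16\pi(\omega_--\pi)}
\end{equation}
e-folds of the window.

Write $u_0$ and $a_0$ for the values at $t_0$, and suppose $a_0<a_2$. At the end of a drift $a^3\dot\theta$ reaches zero from below, so $D(u_0,a_0)\ge0$. Equality is impossible: by (C1) and $\dot u=0$, $D$ would be negative just before $t_0$, and $a^3\dot\theta$ would be decreasing. If there is no drift and $D(u_i,a_i)=0$, the same derivative makes $D$ positive just after $t_0$. In every case the field leaves $t_0$ towards $\pi$, with
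\begin{equation}\label{u0}
D(u_0,a_0)\geq0,\qquad 1-u_0\ge\sin^2\frac{\theta_i}4\ge\frac{\theta_i^2}{2\pi^2}.
\end{equation}

\paragraph{A decreasing amplitude.}
For a constant $w$, (\ref{Hdot}) gives the identity
\begin{equation}\label{Y}
Y_w=a^6\left[W(w,a)-3H^2\right],\qquad Y_w'=a^6\int_u^w\Gamma(x,a)\,dx .
\end{equation}
Take $w=u_0$ and $a\le a_2$. Then $Y_w(t_0)=0$, and by (\ref{positive}) and (\ref{Gamma}) $Y_w$ increases as long as $u<u_0$. A return to $u=u_0$ would give $Y_w=-a^6K\le0$, so it cannot occur. We may therefore define an amplitude $s\in[u,u_0]$ by
\begin{equation}
W(s,a)=3H^2,\qquad\text{that is,}\qquad K=\int_u^sD(x,a)\,dx .
\end{equation}
It is smooth for $t>t_0$ and continuous at $t_0$. Differentiation gives
\begin{equation}\label{s}
D(s,a)\,s'=-\int_u^s\Gamma\,dx\le-3\eta K ,
\end{equation}
so $s$ never increases. This is a nonlinear version of the Sonin--P\'olya argument \cite{szego}. Now $K=f^2H^2\theta'^2/2\ge D(s,a)(s-u)$ and $D(s,a)=2f^2H^2\mathcal G(s,a)$. Consequently
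\begin{equation}\label{speed}
|\theta'|\ge2\sqrt{\mathcal G(s,a)(s-u)},\qquad -s'\ge\frac{3\eta\,\theta'^2}{4\,\mathcal G(s,a)} .
\end{equation}

Call the solution \emph{captured} if $a_0<a_2$ and $s(a_2)<v$. In the next two steps we assume that it is not captured, so that $s\geq v$ wherever $s$ is defined.

\paragraph{The loss in one swing.}
At a turning point after $t_0$ we have $u=s\geq v$, so the force is nonzero and points towards $\pi$. Turning points are therefore isolated. By (\ref{eom}) the field crosses $\pi$ between any two of them. A \emph{swing} is the motion from one turning point to the next, or to $a_2$. It consists of an inward leg, towards $\pi$, and an outward leg. Let $s_j$ be the amplitude at the start of the $j$th swing, with $s_0=u_0$.

The function $\mathcal G$ decreases with $u$ where $D>0$, so $\mathcal G(s,a)\le\omega_+^2$ by (C4). Then (\ref{speed}) gives
\begin{equation}
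-ds\ge\frac{3\eta}{2\omega_+}\sqrt{s-u}\;|d\theta| .
\end{equation}
Let $u_e$ be a value of $u$ reached on the outward leg. Up to that moment $s\geq u_e$, and $x=\cos(\theta/2)$ has swept the interval $|x|\le\sqrt{u_e}$. Since $|d\theta|\geq2|dx|$,
\begin{equation}\label{loss}
s_j-u_e\ge\frac{3\eta}{\omega_+}\int_{-\sqrt{u_e}}^{\sqrt{u_e}}\sqrt{u_e-x^2}\,dx=(r-1)u_e .
\end{equation}
Thus $u\le s_j/r$ on the outward leg, and $s_j\le r^{-j}u_0<r^{-j}$. Because $s_j\geq v$, there are at most $n$ swings.

\paragraph{The duration of one swing.}
We need the elliptic integral
\begin{equation}\label{K}
\mathbf K(y)=\int_0^{\sqrt y}\frac{dx}{\sqrt{(1-x^2)(y-x^2)}}\le\frac\pi2-\frac12\ln(1-y).
\end{equation}
The bound holds because the coefficient of $y^j$, $j\ge1$, is $\frac\pi2\binom{2j}{j}^216^{-j}\le1/(2j)$, by Wallis' inequality.

Consider the part of an outward leg that lies in the window, and let it end at $u_e$. By (\ref{speed}) and (C3), $|\theta'|\ge2\omega_-\sqrt{u_e-u}$. It therefore lasts at most $\mathbf K(u_e)/\omega_-$ e-folds.

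Consider next the part of an inward leg that lies in the window. By reflection about $\pi$, we may assume that $\theta$ increases from $\theta_s$, where $u=u_s$. Put $y=\theta'+2(\theta-\theta_s)\geq\theta'$. Since $\gamma\le2$ and $3H^2=W(s,a)\le W(1,a)$, we have $y'\ge\omega_-^2\sin\theta$. Hence $yy'\ge\omega_-^2\theta'\sin\theta$, which integrates to $y\ge2\omega_-\sqrt{u_s-u}$. For $0\le\theta_s\le\theta\le\pi$,
\[
u_s-u=\sin\frac{\theta+\theta_s}2\,\sin\frac{\theta-\theta_s}2\ge\sin^2\frac{\theta-\theta_s}2\ge\frac{(\theta-\theta_s)^2}{\pi^2}.
\]
It follows that $\theta'\ge2(\omega_--\pi)\sqrt{u_s-u}$, and this part lasts at most $\mathbf K(u_s)/(\omega_--\pi)$ e-folds.

Suppose that $k$ swings meet the window. Adding their durations to (\ref{drift}), and using (\ref{u0}), (\ref{loss}) and (\ref{K}), we get
\begin{equation}\label{count}
(\omega_--\pi)\ln\frac{a_2}{a_1}\le\frac3{16\pi}+\sum_{j=0}^{k-1}\left[\mathbf K(r^{-j}u_0)+\mathbf K(r^{-j-1})\right]\le\ln\frac5{\theta_i}+\Sigma_k .
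\end{equation}
The last step uses $\sqrt2\,\pi e^{3/(16\pi)}<5$. Since $k\le n$, this contradicts (\ref{criterion}). Every solution satisfying (\ref{criterion}) is therefore captured.

\paragraph{The late time limit.}
For a captured solution choose $w$ with $s(a_2)<w<v$. For $a\ge a_2$ and $u\le u_b$ we have $U_{,u}\geq0$ and $\sigma\ge\sigma(1,a_2)>0$. Hence $D>0$ and $\Gamma=a^{-3}(3\sigma+\partial_N\sigma)+6U_{,u}>0$ there. At $a_2$ we have $u<w$ and $Y_w>0$, and the argument following (\ref{Y}) preserves both inequalities for ever. Thus $W(0,a)\le3H^2<W(w,a)$. As $W$ is concave in $u$, this proves (\ref{close}).

In the variables $(\phi,\dot\phi,1/a)$ the equations form an autonomous system, which is smooth up to $1/a=0$ because $m_1>0$. The orbit is bounded and $H^2\ge\rho_*/3$. On its limit set $1/a=0$ and the monotonic function $H$ is constant, so $K=0$ by (\ref{Hdot}). Invariance of the limit set then requires $U_{,\phi}=0$. Since $u\le w<u_b$ and $0<\theta<2\pi$, we conclude that $\theta\to\pi$. The exponents at this point are $-1$ and the roots of
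\begin{equation}\label{sink}
\xi^2+3\xi+\frac{3(c-1)}{2f^2}=0 .
\end{equation}
All have negative real part. This completes the proof of (A).

\paragraph{Arbitrary masses and vacuum energy.}
We turn to (B). First set $b=0$ in $W$ and $D$. As $a\to0$, both $a^2D$ and $a^4W$ tend to positive constants, uniformly in $u$. So $f^2\mathcal G/a^2\to\beta^2$, where $\beta>0$ does not depend on $f$. For small enough $a_2$ and all $a\le a_2$, the inequalities in (C1) and (C2) then hold strictly with $\eta=1/2$, and
\begin{equation}\label{env}
\frac{\beta a}{2f}<\sqrt{\mathcal G(u,a)}<\frac{2\beta a}{f}.
\end{equation}
Define the increasing function
\[
\Psi(x)=\pi x-\int_0^x\ln(1-e^{-y})\,dy ,
\]
for which $\Sigma_k\ln r\le\Psi(k\ln r)$. Let $\Psi(x_0)=1/10$, choose an integer $J>2\ln(1/v)/x_0$, and put $a_1=e^{-J}a_2$ and $C_1=\beta a_1/5$.

Now restore $b=2\epsilon f^2$. This lowers $D$ and raises $W$, so the upper bound on $\mathcal G$ remains true for all $a\le a_2$. Condition (C1) does not involve $b$. For small $f$, (C2) and the lower bound in (\ref{env}) remain true on $[a_1,a_2]$, and (C5) holds because $a_c\to0$. Divide $[a_1,a_2]$ into $J$ windows $[\bar a,e\bar a]$. Each satisfies (C1)--(C5) with $\omega_-=\beta\bar a/2f$ and $\omega_+=4e\omega_-$.

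Let $\theta_i\ge e^{-C_1/f}$, so that $\ln(5/\theta_i)\le\omega_-/2$ for small $f$. If the solution is not captured at $a_2$, then (\ref{count}) applies to each window and gives
\begin{equation}
\Psi(k\ln r)\ge\left(\frac{\omega_-}2-\pi\right)\ln r\ \longrightarrow\ \frac{3\pi}{32e}>\frac1{10}\qquad(f\to0).
\end{equation}
Thus $k\ln r\ge x_0$ for small $f$. At least $k-2$ complete swings lie in the window. As $r\to1$, they lower $\ln s$ by at least $x_0/2$. After $J$ windows $s<e^{-Jx_0/2}<v$, a contradiction.

For the converse, choose $a_3>a_2$ with $W(1,a_3)<\rho_*/2$. This choice does not depend on $f$. For $a\le a_3$, $a^3|D|$ is bounded uniformly in $f\le1$, so
\[
\frac{|D|}{2f^2H^2}\le\chi^2:=\frac{Ca}{f^2}
\]
for some constant $C$. Put $Z=\theta^2+\theta'^2/\chi^2$. Since $\gamma>0$ and $\chi$ increases, (\ref{eom}) gives $Z'\le4|\theta\theta'|\le2\chi Z$. Hence
\begin{equation}
Z(a_3)\le\theta_i^2\exp\left(4\sqrt{Ca_3}/f\right).
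\end{equation}
Take $C_2=3\sqrt{Ca_3}$ and $\theta_i\le e^{-C_2/f}$. As $f\to0$, both $\theta$ and $f\theta'$ tend to zero at $a_3$. For small $f$ we then have $3H^2=W/(1-f^2\theta'^2/6)<\rho_*$ at $a_3$. Since $H$ decreases, it cannot tend to $\sqrt{\rho_*/3}$. This completes the proof of (B).

\paragraph{Properties of the final state.}
The relation $3H^2=W(0,a)$ is the Friedmann equation of $\Lambda$CDM with neutrinos of mass $m_1$. Moreover $D(0,a)/W(0,a)\le\max\{c-1,\Delta/2m_1^2\}$. By (\ref{close}), the expansion rate, the relative densities and the deceleration parameter agree with those of $\Lambda$CDM up to $O(v)$ for $a\geq a_2$. By (B), $v$ can be made as small as we wish.

The functions $U$, $B$ and $m_\nu$ are all stationary at $\theta=\pi$, by symmetry. Every solution of general relativity with cosmological constant $\rho_*$ and constant masses therefore solves the full equations with $\theta\equiv\pi$. On this background $\delta\phi$ decouples at linear order. There is no linear fifth force, and hence no instability of the type found in \cite{AZK}. On FLRW,
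\begin{equation}
\ddot{\delta\phi}+3H\dot{\delta\phi}+\omega_k^2\,\delta\phi=0,\qquad \omega_k^2=\frac{k^2}{a^2}+\frac{D(0,a)}{2f^2},
\end{equation}
where $k$ is now the wave number. For $a\ge a_2$, $a^6\omega_k^2$ is positive and increasing, so
\[
\frac d{dt}\left(|\delta\phi|^2+\frac{|\dot{\delta\phi}|^2}{\omega_k^2}\right)=-\frac{|\dot{\delta\phi}|^2}{\omega_k^2}\,\frac{d}{dt}\ln(a^6\omega_k^2)\le0 .
\]
The amplitude of $\delta\phi$ does not grow on any scale.

The convergence does not depend on the exact form (\ref{model}). By (\ref{sink}) the attractor is a hyperbolic sink. A compact set of initial data in its basin enters a trapping neighbourhood of it in finite time. This persists under small changes of the data, including the initial velocity, and under $C^3$-small changes of the functions on $|\phi|\le2\pi f$. For $\epsilon=0$, (\ref{action2}) is (\ref{action}) with $F=1$ and $V=U$. The single field action of \cite{SA}, with $F=1-\epsilon\phi^2$ and small $\epsilon>0$, therefore also reaches a de Sitter attractor with $F>0$. It suffices to take $A=m_\nu/m_0$, and for $V$ an even polynomial close to $U$ with $V(0)=0$.

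\paragraph{An example.}
Take one standard relic neutrino species, with $T_0=1.68\times10^{-4}$ eV and $n_0=112\ \mathrm{cm}^{-3}$. We measure masses in eV and densities in units of $n_0\times1$ eV, and choose
\begin{align}\label{para}
&m_0=0.3,\qquad m_1=0.05,\qquad c=5,\qquad \epsilon=1,\qquad f=1/200,\nonumber\\
&\rho_*=30,\qquad \rho_{m0}=13.5,\qquad \rho_{r0}=\rho_{m0}/4000 .
\end{align}
Then $\Delta/2=0.04375$, $b\rho_{m0}=6.75\times10^{-4}$, $(1+c)\rho_*=180$ and $u_b=0.4$. We apply (A) with
\begin{equation}
a_1=\frac1{400},\quad a_2=\frac1{25},\quad \eta=0.9,\quad v=0.4,\quad \omega_-=21,\quad \omega_+=32 .
\end{equation}

The Fermi--Dirac moments are $\langle p^2\rangle=12.94\,T^2$ and $\langle p^4\rangle=30.63\,T^2\langle p^2\rangle$. Put $\bar E=(m_0^2+13T^2)^{1/2}$. At $u=1$, Jensen's inequality gives
\begin{equation}
\langle E\rangle\le\bar E,\qquad \left\langle\frac1E\right\rangle\ge\frac1{\bar E},\qquad
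\left\langle\frac{p^2}{E^3}\right\rangle\ge\frac{12.9\,T^2}{(m_0^2+31T^2)^{3/2}} .
\end{equation}
The conditions can now be checked by hand.
\begin{itemize}
\item At $a_1$ the left side of (C1) exceeds $0.04\,a_1^{-3}$, far above the right side, $1080$.
\item On $[1/400,1/100]$ we have $\bar E<0.386$ and $a^3D(1,a)>0.1124$. On $[1/100,1/25]$ we have $\bar E<0.307$ and $a^3D(1,a)>0.130$. On these two intervals $180a^3$ is at most $0.00018$ and $0.01152$ respectively, so (C2) holds.
\item In the window $a^3W(1,a)<15.24$. Hence $\mathcal G(1,a)>60000\times0.1124/15.24>21^2$, which is (C3).
\item For all $a$, $a^3D(u_b,a)\le0.04375/\sqrt{0.0375}<0.226$ and $a^3W>13.5$. Hence $\mathcal G(u_b,a)<1005<32^2$, which is (C4).
\item At $a=1/24000$ we have $\bar E<15$ and $D(1,a)>0$. Hence $a_c<1/24000$, which is (C5).
\end{itemize}
We find $r=1.1325$, $n=8$ and $\Sigma_8<33.4$. The right side of (\ref{criterion}) is $(21-\pi)\ln16>49.5$, and $\ln(5\times10^6)<15.5$. Therefore every solution that starts at rest at $a_i\le1/400$ with
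\begin{equation}
10^{-6}\le|\theta_i|\le\pi
\end{equation}
is trapped by the redshift $z=24$ and ends in de Sitter expansion. For $\theta_i=10^{-6}$ the initial dark energy density is at most $1.5\times10^{-12}\rho_*$. In this example the origin becomes unstable while the neutrinos are still relativistic, because their small trace already outweighs $\epsilon\rho_m$.

The limiting solution $\theta=\pi$ has $\Omega_m=0.310$, $\Omega_\nu=0.001$ and $\Omega_\phi=0.689$ at $a=1$, in agreement with \cite{Planck}, and it accelerates for $z<0.64$. By (B), a smaller $f$ brings the actual solution as close to these values as desired.

\section{Summary}

We have studied whether mass varying neutrinos can generate dark energy from zero density and leave the Universe in permanent de Sitter expansion. For the hybrid model of \cite{SA} we obtained the compact stability criterion (\ref{RH}), and showed that no de Sitter point with positive effective gravitational constant is stable. The obstruction holds for any number of fields with quadratic curvature couplings and a quadratic plus quartic potential.

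A single periodic field avoids it. The neutrinos carry the field to a vacuum of positive energy, where its linear couplings vanish, and the gravitational coupling stays positive throughout. We proved this for the nonlinear homogeneous equations, from the radiation era onwards and with the neutrino pressure retained. The criterion (\ref{criterion}) is explicit. For arbitrary masses and vacuum energy and small $f$, capture occurs above a displacement $e^{-C_1/f}$ and fails below $e^{-C_2/f}$. We have not determined the optimal constants.

Some questions lie outside these results. Perturbations were treated only about the final state, so their growth during the oscillations remains to be studied. So do the domain walls that would form if the initial displacement changed sign in space. The final vacuum lies above the initial one, and its stability has been shown only classically. Finally, $\rho_*$ is a parameter, as the potential scale is in \cite{SA}, and we have not explained its size or its stability under radiative corrections.

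\end{document}
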